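\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\vp}{\varphi}
\newcommand{\w}{\wedge}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Complete strong $\G_2$-structures with torsion and $\SU(2)^3$ symmetry:\\ existence and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complete strong $\G_2T$-structures invariant under $\SU(2)^3$ with principal orbit $S^3\times S^3$, for arbitrary flux and arbitrary scalar torsion. On $\R^4\times S^3$ we obtain a family of asymptotically conical solutions with characteristic holonomy $\G_2$. It joins the Bryant--Salamon metric to the Chamseddine--Volkov--Maldacena--N\u astase solution, whose existence we also prove. This answers a question of Fino and Fowdar on singular orbits. On $\R\times S^3\times S^3$ we show that their asymptotically conical example belongs to a family with two parameters up to scale. On both manifolds we also find families with non-zero scalar torsion. The proof writes the equations as a flow on a product of two hyperbolic planes, and controls that flow by three monotone quantities.
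\end{abstract}

\tableofcontents

\section{Introduction}

A $\G_2$-structure $\vp$ on a $7$-manifold is a \emph{$\G_2T$-structure} if it is preserved by a metric connection $\nabla^T$ whose torsion is a $3$-form $T_\vp$. It is \emph{strong} if $dT_\vp=0$. Such structures describe supersymmetric string backgrounds with only NS flux, and each is a steady soliton of the generalized Ricci flow \cite{IS}. The condition is restrictive: up to finite covers, compact homogeneous examples with non-zero torsion occur only on $S^3\times T^4$ and $S^3\times S^3\times S^1$ \cite{FMR}.

Fino and Fowdar \cite{FF2} recently constructed two complete examples on $\R\times S^3\times S^3$ which are not local products. In their ansatz the scalar torsion $\tau_0$ vanishes and the flux is shared equally by the two spheres. Smoothness at a singular orbit then forces $T_\vp=0$ \cite{FF1,FF2}. They asked whether a larger $\SU(2)^2$-invariant ansatz contains complete solutions with non-zero torsion and a singular orbit.

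Candidates have long been known in physics. Chamseddine--Volkov \cite{CV} and Maldacena--N\u astase \cite{MN} found a solution describing five-branes wrapped on $S^3$. Canoura--Merlatti--Ramallo \cite{CMR} placed it at the end of a one-parameter family, studied further in \cite{GM}. These solutions were obtained by series expansions and numerical integration, and we know of no proof of their global existence.

In this article we determine all complete $\SU(2)^3$-invariant solutions. Let $\sigma^i,\eta^i$ be left-invariant co-framings of the two factors of $S^3\times S^3$, with $d\sigma^1=\sigma^{23}$, $d\eta^1=\eta^{23}$ and cyclic permutations. Write $[T_\vp]=[p\,\sigma^{123}+q\,\eta^{123}]$ on an orbit, and put $c=\frac76\tau_0$, which is constant. We call an end \emph{fibred of size $\ell$} if it is a bundle of round $3$-spheres of radius $2\sqrt\ell$ over a paraboloidal or asymptotically Euclidean $4$-dimensional end; see Lemma \ref{lem:slice}.

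\medskip
\noindent\textbf{Main result.}
\emph{Let $\vp$ be a complete strong $\G_2T$-structure on a simply connected manifold $M$, invariant under an action of $\SU(2)^3$ with principal orbit $\SU(2)^3/\Delta\SU(2)$. Up to diffeomorphism and sign, $\vp$ is the Bryant--Salamon structure, a product structure on $\R\times S^3\times S^3$, or one of the following. All of them exist.}
\begin{enumerate}
\item \emph{$M=\R^4\times S^3$, $p=0<q$, and the singular orbit has metric $\beta q\sum(\eta^i)^2$. Either $c=0$, $\beta>1$ and the end is asymptotically conical (AC), or $\beta=1$, $c^2\le1/q$ and the end is fibred of size $q$. Each such triple $(q,\beta,c)$ gives exactly one solution.}
\item \emph{$M=\R\times S^3\times S^3$, $p,q>0$, and one end is asymptotically cylindrical. For each $(p,q)$ there is an open interval of solutions with $c=0$ whose other end is AC. For each of the two sphere factors, with flux $\ell$, and each $c$ with $c^2\le 1/\ell$, there is exactly one solution whose other end is fibred by that sphere.}
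\end{enumerate}
\emph{For all the AC solutions, the holonomy of $\nabla^T$ is $\G_2$.}
\medskip

The precise statements are Theorems \ref{thm:singular} and \ref{thm:cylinder}. The case $c=0$, $\beta=1$ of (1) is the solution of \cite{CV,MN}, and $c=0$, $\beta>1$ is the family of \cite{CMR}. The AC example of \cite{FF2} is a single member of (2), with $p=q$. Our methods depend on the symmetry, and they do not settle the problem, also raised in \cite{FF2}, of classifying compact characteristic Ricci-flat structures.

The equations reduce to a five-dimensional system, so phase-plane arguments are not available. We write them as a flow on $\mathbb H^2\times\mathbb H^2$ driven by a polynomial $W$. The idea of encoding such equations in a superpotential comes from the physics of domain walls, see for instance \cite{LM}. Global control comes from three functions, one for each $\SU(2)$ factor, which are subharmonic by a Bochner formula. This formula is a geometric form of the splitting of conserved currents into left- and right-moving parts; compare \cite{PW}.

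Section 2 recalls the structure equations and proves the Bochner formula. Section 3 derives the flow and its monotone quantities, and Section 4 describes the possible ends. Sections 5 and 6 treat solutions with and without singular orbits.

\section{Strong \texorpdfstring{$\G_2$}{G2}-structures with torsion}

We follow the conventions of \cite{FF2}. By Friedrich--Ivanov \cite{FI}, $\vp$ is a $\G_2T$-structure if and only if $d{*\vp}=\theta\w*\vp$ for a $1$-form $\theta=4\tau_1$. In that case $T_\vp=\frac16\tau_0\vp+*(\tau_1\w\vp)-\tau_3$, where $d\vp=\tau_0{*\vp}+3\tau_1\w\vp+*\tau_3$. Thus $\vp$ is a $\G_2T$-structure with torsion $H$ if and only if
\begin{equation}\label{eq:structure}
d{*\vp}=\theta\w*\vp,\qquad d\vp+*H=c\,{*\vp}+\theta\w\vp,\qquad c=\langle H,\vp\rangle,
\end{equation}
and then $c=\frac76\tau_0$. Replacing $\vp$ by $-\vp$ preserves $g$ and $H$ and changes the sign of $c$.

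\begin{theorem}[Ivanov--Stanchev \cite{IS}, see also \cite{KS}]
A strong $\G_2T$-structure satisfies $\Ric^{\nabla^T}+\nabla^T\theta=0$. If $\theta=df$, this reads
\begin{equation}\label{eq:soliton}
\Ric+\nabla^2f=\tfrac14H^2,\qquad \delta_fH=0,
\end{equation}
where $H^2_{ij}=H_{ikl}H_{jkl}$ and $\delta_f=\delta+\iota_{\nabla f}$.
\end{theorem}

We write $\Delta_f=\Delta-\nabla f\cdot\nabla$, where $\Delta=\operatorname{tr}\nabla^2$.

\begin{lemma}\label{lem:bochner}
Assume \eqref{eq:soliton}. Let $X$ be a Killing field with $X(f)=0$, and let $\chi$ be a $1$-form with $d\chi=\iota_XH$ and $\delta_f\chi=0$. Then
\[
\tfrac12\Delta_f\bigl(|X|^2+|\chi|^2\bigr)=|\operatorname{Sym}\nabla\chi|^2+\tfrac12|dX^\flat-\iota_{\chi^\sharp} H|^2\ge0.
\]
\end{lemma}
\begin{proof}
The weighted Bochner formulas for Killing fields and for $1$-forms give
\[
\tfrac12\Delta_f|X|^2=\tfrac12|dX^\flat|^2-\tfrac12|\iota_XH|^2,\qquad
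\tfrac12\Delta_f|\chi|^2=|\operatorname{Sym}\nabla\chi|^2+\tfrac12|d\chi|^2+\tfrac12|\iota_{\chi^\sharp} H|^2-\langle\delta_fd\chi,\chi\rangle.
\]
Since $\delta_fH=0$, we have $\langle\delta_f\iota_XH,\chi\rangle=\langle dX^\flat,\iota_{\chi^\sharp} H\rangle$. Adding the two formulas gives the result.
\end{proof}

\section{The invariant equations}

\subsection{A flow on two hyperbolic planes}

The group $\SU(2)^3$ acts on $S^3\times S^3$ by $(g,h)\mapsto(g_1gg_3^{-1},g_2hg_3^{-1})$. There are no invariant $1$-forms, and the invariant $2$-forms are the multiples of $\omega_0=\sum\sigma^i\w\eta^i$. We identify invariant $3$-forms with binary cubics $P(\sigma,\eta)$, so that $(\lambda\sigma+\mu\eta)^3$ corresponds to $\bigwedge_i(\lambda\sigma^i+\mu\eta^i)$. We write $P(z)=P(1,z)$. For example, $d\omega_0=3\sigma\eta(\sigma-\eta)$.

Let $t$ be arc length orthogonal to the orbits. After possibly reversing $t$, an invariant $\G_2$-structure on the principal part is
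\[
\vp=\omega\w dt+\re\Omega,\qquad \omega=A\omega_0,\qquad \Omega=\zeta^1\w\zeta^2\w\zeta^3,\qquad \zeta^i=ib\,e^{i\alpha/3}(\eta^i-z\sigma^i).
\]
Here $A>0$, $\alpha\in\R/2\pi\mathbb Z$ and $z=x+iy$, with $y>0$, are functions of $t$. We have set $b=\sqrt{A/y}$, and we also put $a=\sqrt{Ay}$. Then
\begin{equation}\label{eq:metric}
g=dt^2+a^2\sum(\sigma^i)^2+b^2\sum(\eta^i-x\sigma^i)^2,\qquad *\vp=\tfrac12\omega^2-dt\w\im\Omega.
\end{equation}
Every invariant $1$-form is of the form $\theta=df$ with $f=f(t)$, and every closed invariant $3$-form is
\[
H=p\,\sigma^{123}+q\,\eta^{123}+d(\gamma\omega_0),\qquad p,q\in\R,\quad\gamma=\gamma(t).
\]
We put $U=\gamma+iA$, so that $(z,U)\in\mathbb H^2\times\mathbb H^2$, and define
\begin{gather*}
W=p+qz^3+3Uz(1-z),\qquad \xi=\bigl(\log(e^{-f}A^3)\bigr)',\\
E_0=\frac{W}{2a^3},\qquad E_1=\frac{W-\frac{2i}3yW_z}{2a^3},\qquad E_2=\frac{W-\frac{2i}3AW_U}{2a^3},\qquad Z=|E_0|.
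\end{gather*}
The function $\xi$ is the weighted mean curvature of the orbits, so that $\Delta_fu=u''+\xi u'$ for $u=u(t)$.

\begin{proposition}\label{prop:ode}
The structure $\vp$ is a strong $\G_2T$-structure with torsion $H$ if and only if
\begin{equation}\label{eq:ode}
\bar z'=-ye^{i\alpha}E_1,\qquad \bar U'=-Ae^{i\alpha}E_2,\qquad \alpha'=\frac32\Bigl(\frac{x'}y+\frac{\gamma'}A\Bigr).
\end{equation}
In this case $c-i\xi=-e^{i\alpha}E_0$, and
\begin{equation}\label{eq:xi}
c'=0,\qquad \xi'=-\tfrac32\bigl(|E_1|^2+|E_2|^2\bigr),\qquad Z^2=c^2+\xi^2.
\end{equation}
\end{proposition}
\begin{proof}
Let $\Xi$ be the form corresponding to the cubic $3\zeta^2\bar\zeta$. On an orbit, $*_6\Omega=-i\Omega$ and $*_6\Xi=i\Xi$. Solving for $\sigma,\eta$ in terms of $\zeta,\bar\zeta$ shows that a real cubic is $P=\re(P_0\Omega+P_1\Xi)$, with
\begin{equation}\label{eq:cubic}
\bar P_0=\frac{e^{i\alpha}P(z)}{4a^3},\qquad \bar P_1=\frac{e^{i\alpha/3}\bigl(P(z)-\frac{2i}3yP'(z)\bigr)}{4a^3}.
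\end{equation}
Write $d_6\omega=\re(v\Omega+v_1\Xi)$ and $H=h\,dt\w\omega+\re(k\Omega+k_1\Xi)$, where $h=\gamma'/A$. Differentiating $\Omega\w\omega=0$ gives $d_6\re\Omega=-\frac23(\im v)\,\omega^2$ and $d_6\im\Omega=-\frac23(\re v)\,\omega^2$. Also $(\zeta^i)'=\mu\zeta^i+\mu_1\bar\zeta^i$, where
\[
\mu=\frac{A'}{2A}+i\Bigl(\frac{\alpha'}3-\frac{x'}{2y}\Bigr),\qquad \mu_1=-\frac{ie^{2i\alpha/3}z'}{2y}.
\]
The equations \eqref{eq:structure} become
\[
f'=4\re\mu-\tfrac43\re v,\quad h=c+\tfrac43\im v,\quad 3\mu-v+ik=f'+ic,\quad \mu_1=v_1+ik_1,\quad c=3h+4\re k.
\]
Solving this linear system gives
\[
\mu=\tfrac13\bar v-i\bar k,\qquad \mu_1=v_1+ik_1,\qquad h=2\im\mu,\qquad f'=-4\im k,\qquad c+i\xi=-2(k-iv).
\]
By \eqref{eq:cubic} we have $\bar k+i\bar v=\frac12e^{i\alpha}E_0$, and the first two equations read $\mu=-\frac i2e^{i\alpha}E_2$ and $\bar\mu_1=-\frac i2e^{i\alpha/3}E_1$. The third is the equation for $\alpha'$, and it implies $\bar U'=-2iA\mu$. This gives \eqref{eq:ode}. Finally, the equation for $\alpha'$ gives
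\[
(e^{i\alpha}E_0)'=\frac{3i}2e^{i\alpha}\Bigl(E_1\frac{z'}y+E_2\frac{U'}A\Bigr)=-\frac{3i}2\bigl(|E_1|^2+|E_2|^2\bigr),
\]
which is \eqref{eq:xi}.
\end{proof}

Where $W\ne0$ we put $D_j=E_j/E_0$. The system then takes the form
\begin{equation}\label{eq:ode2}
z'=y(c+i\xi)\bar D_1,\qquad U'=A(c+i\xi)\bar D_2.
\end{equation}
For $c=0$ and $\xi>0$, this is a constant multiple of the downward gradient flow of $Z$.

By \eqref{eq:xi}, $\xi$ is strictly decreasing unless the solution is stationary. Moreover, the hyperbolic length of the trajectory over $[t_0,t]$ is at most
\begin{equation}\label{eq:length}
\Bigl(\tfrac23(t-t_0)\bigl(\xi(t_0)-\xi(t)\bigr)\Bigr)^{1/2}.
\end{equation}
In particular, \emph{a solution along which $\xi$ stays positive exists for all later time.}

\subsection{Symmetries and monotone quantities}

The system is invariant under $(t,\alpha)\mapsto(-t,\alpha+\pi)$, which replaces $\vp$ by $-\vp$ and changes the signs of $c$ and $\xi$. The diffeomorphism $(g,h)\mapsto(hg^{-1},g^{-1})$ permutes the three $\SU(2)$ factors cyclically. It acts on cubics by $(\sigma,\eta)\mapsto(\eta-\sigma,-\sigma)$, and hence by
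\[
(z,U,p,q)\mapsto(1-1/z,\ U+p,\ -p-q,\ p).
\]
Exchanging the two spheres and changing the sign of $\vp$ acts by $(z,U,p,q,c)\mapsto(1/\bar z,-\bar U,q,p,-c)$. These two operations preserve $\xi$, $Z$ and $|D_j|$, and they generate all permutations of the index $j$ in the triples
\begin{gather*}
(\ell_j)=(q,\ p,\ -p-q),\qquad (y_j)=\Bigl(y,\ \frac y{|z|^2},\ \frac y{|z-1|^2}\Bigr),\\
(u_j)=\frac1{Ay}\Bigl(|U-qz|^2,\ |Uz+p|^2,\ |U(1-z)+qz+p|^2\Bigr).
\end{gather*}
Note that $u_j$ can vanish only if $\ell_j>0$. The surface $\{u_1=0\}=\{U=qz\}$ is invariant under \eqref{eq:ode}, because
\begin{equation}\label{eq:Wz}
W_z-qW_U=3(1-2z)(U-qz)
\end{equation}
implies that $E_1=E_2$ on it. By symmetry, each surface $\{u_j=0\}$ is invariant.

\begin{proposition}\label{prop:monotone}
Along any solution, $e^{-f}A^3u_j'$ is non-decreasing for $j=1,2,3$.
\end{proposition}
\begin{proof}
By symmetry we may take $j=1$. Let $X_1,X_2,X_3$ generate the left translations of the second sphere, normalised so that the matrix $O_{ik}=\eta^k(X_i)$ is orthogonal. Then $\iota_{X_i}H=d\chi_i$, where $\chi_i=\sum_kO_{ik}(\gamma\sigma^k-q\eta^k)$. The functions $\delta_f\chi_i$ form an equivariant map to $\mathfrak{su}(2)$. This map vanishes, because the principal isotropy group fixes no non-zero vector in $\mathfrak{su}(2)$. From \eqref{eq:metric},
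\[
\tfrac13\sum_i\bigl(|X_i|^2+|\chi_i|^2\bigr)=b^2+\frac{q^2}{b^2}+\frac{(\gamma-qx)^2}{a^2}=u_1+2q.
\]
Lemma \ref{lem:bochner} now gives $u_1''+\xi u_1'\ge0$.
\end{proof}

\begin{lemma}\label{lem:growth}
Suppose that a solution exists for all large $t$ and that $\xi<0$ somewhere. Then $u_j'\le0$ everywhere, for each $j$.
\end{lemma}
\begin{proof}
Otherwise, after translating $t$, we have $u_j'(0)>0$ and $\xi(0)<0$. Put $I(t)=-\int_0^t\xi$, so that $I'$ is positive and non-decreasing. Proposition \ref{prop:monotone} gives $u_j'\ge u_j'(0)e^I$, and hence $u_j\ge u_j'(0)(e^I-1)/I'$.

On the other hand, $u_j\le C\frac{1+|z|^2}{y}\frac{1+|U|^2}{A}$, so $u_j$ grows at most exponentially with hyperbolic distance. By \eqref{eq:length}, $\log(1+u_j)\le C+C\sqrt{tI'}$. The two bounds give $I\le C\sqrt{tI'}$ for large $t$, that is, $I'/I^2\ge1/(C^2t)$. This is impossible, since $I'/I^2$ is integrable at infinity.
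\end{proof}

\section{Behaviour at infinity}

We first rewrite $Z$ and $D_j$ in terms adapted to the symmetry. Factor $W=3z(1-z)(U-U_0(z))$, where
\[
U_0(z)=\frac13\Bigl(qz-\frac pz+\frac{p+q}{z-1}+q\Bigr),
\]
and set
\begin{gather*}
(n_j)=\Bigl(1,\ \frac{\bar z}z,\ \frac{\bar z-1}{z-1}\Bigr),\qquad \nu=\sum n_j,\qquad \Pi=y_1y_2y_3,\qquad B=\sum\ell_jy_j,\\
\lambda_j=\frac{\ell_jy_j}A,\qquad r=\frac{U-U_0}A,\qquad R=(A\Pi)^{-1/2}.
\end{gather*}
Then $\im U_0=B/3$ and $yU_0'=\frac13\sum\ell_jy_jn_j$, and therefore
\begin{equation}\label{eq:ZD}
Z=\tfrac32|r|R,\qquad \im r=1-\frac B{3A},\qquad D_2=1-\frac{2i}{3r},\qquad 3D_1=\nu+(1-D_2)\sum\lambda_jn_j.
\end{equation}
We shall also use the elementary relations
\begin{equation}\label{eq:elem}
y_j\Pi\le1,\qquad y_j|n_k-n_l|^2=4\Pi\quad\text{for }\{j,k,l\}=\{1,2,3\}.
\end{equation}
Note that $Z\ge R>0$ wherever $A\ge B$.

\subsection{Ends on which \texorpdfstring{$Z$}{Z} has a positive limit}

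\begin{lemma}\label{lem:critical}
Consider a sequence of points $(z,U)$ along which $D_1,D_2\to0$. After passing to a subsequence and permuting the indices, one of the following holds.
\begin{enumerate}
\item[(a)] $p,q>0$ and $(z,U)\to P_*:=(i\sqrt{p/q},\,i\sqrt{pq})$. Hence $u_1,u_2\to0$ and $Z\to Z_{\mathrm{cyl}}:=\sqrt{1/p+1/q}$.
\item[(b)] $q>0$, $y\to\infty$ and $x/y\to0$. Moreover $u_1\to0$, $u_2,u_3\to\infty$ and $Z\to q^{-1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:ZD} we have $r\to\frac{2i}3$ and
\begin{equation}\label{eq:limits}
\sum\lambda_j\to1,\qquad \nu+\sum\lambda_jn_j\to0.
\end{equation}
Since $\sum\ell_j=0$, \eqref{eq:elem} gives $\sum_j\lambda_j|n_k-n_l|^2=0$. As $|n_k-n_l|^2=3-|\nu|^2+2\re(\bar\nu n_j)$, it follows from \eqref{eq:limits} that $|\nu|\to1$. Now
\[
|\nu|^2-1=\frac{(n_1+n_2)(n_2+n_3)(n_3+n_1)}{n_1n_2n_3}.
\]
After permuting indices we may therefore assume that $n_1+n_2\to0$, that is $x/y\to0$, and also that $|z|\ge1$.

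If $y$ has a finite limit, then the $n_j$ tend to $1$, $-1$ and a non-real number. The linear system \eqref{eq:limits} gives $(\lambda_j)\to(1,1,-1)$, so $A=qy=p/y$ in the limit. Also $\gamma=\re U_0=0$ in the limit, and we are in case (a).

Suppose that $y\to\infty$, so that $n_2,n_3,\nu\to-1$. If $q=0$, then \eqref{eq:limits} gives $\lambda_2(n_2-n_3)\to2$. This is impossible, because the direction of $n_2-n_3$ tends to $\pm i$. Hence $q\neq0$, and $\lambda_2,\lambda_3=o(\lambda_1)$. It follows that $A/y\to q>0$ and $\gamma=\re U_0+o(A)=o(y)$, which gives (b).
\end{proof}

Since $E_2\ne0$ where $W=0$, the lemma shows that $P_*$ is the only possible stationary point. It is stationary, being the intersection of two invariant surfaces. It gives the product metric $dt^2+p\sum(\sigma^i)^2+q\sum(\eta^i)^2$, with $\alpha$ arbitrary.

\begin{proposition}\label{prop:forward}
Suppose that $\xi>0$ for all $t\ge t_0$, and that $Z_\infty=\lim_{t\to\infty}Z$ is positive; the latter is automatic if $c\ne0$. Then Lemma \ref{lem:critical} applies along some sequence $t_n\to\infty$. If in addition the $u_j$ are non-decreasing, then one of them vanishes identically.
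\end{proposition}
\begin{proof}
By \eqref{eq:xi}, $Z^2(|D_1|^2+|D_2|^2)$ is integrable on $[t_0,\infty)$. In both cases of the lemma, some $u_j$ tends to zero.
\end{proof}

\subsection{Conical ends}

Put $Z_*=(\sum|\ell_j|)^{-1/2}\in(0,\infty]$.

\begin{lemma}\label{lem:cone}
Suppose that $c=0$ and $0<\xi(t_0)<Z_*$. Then $A\ne B$ at $t_0$. If $A<B$ there, then $\xi$ becomes negative. If $A>B$, then $\xi$ stays positive, and the solution is AC of rate $-2$ to the torsion-free cone
\[
dt^2+\tfrac1{12}t^2\sum(\sigma^i)^2+\tfrac19t^2\sum(\eta^i-\tfrac12\sigma^i)^2.
\]
In the latter case $\nabla^T$ has holonomy $\G_2$.
\end{lemma}
\begin{proof}
By \eqref{eq:elem}, $R\ge Z_*$ wherever $A\le B$. So $Z\ge Z_*$ on $\{A=B\}$, and the sign of $A-B$ cannot change while $\xi=Z$ is positive. If $A<B$, then $|E_2|=R|\frac32r-i|\ge R-Z\ge Z_*-\xi(t_0)$. Hence $\xi$ reaches zero in finite time and becomes negative.

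Suppose that $A>B$. Then $\xi=Z\ge R>0$, so the solution exists for all later time. The limits of $Z$ in Lemma \ref{lem:critical} are at least $Z_*$, so $Z\to0$ by Proposition \ref{prop:forward}. Therefore $R\to0$, and $\lambda_j=\ell_jy_j\Pi R^2\to0$. Since $|r|\ge\frac23$, \eqref{eq:ZD} shows that $D_2$ is bounded and that $D_1=\frac13\nu+o(1)$.

Introduce a new time $s$ by $ds=\xi\,dt$. As $(\log Z)_s=-\frac32(|D_1|^2+|D_2|^2)$ is bounded, we have $s\to\infty$. From \eqref{eq:ode2},
\[
(\log\Pi)_s=\re(\nu\bar D_1)=\tfrac13|\nu|^2+o(1).
\]
By \eqref{eq:elem}, $\Pi$ is half the area of the triangle with vertices $n_j$. This triangle is equilateral exactly at $z_*=e^{i\pi/3}$, where $\Pi$ is maximal, and $|\nu|$ is bounded away from zero outside any neighbourhood of $z_*$. It follows that $z\to z_*$, and hence that $A\to\infty$. For $\varrho=\gamma/A$, \eqref{eq:ode2} now gives $\varrho_s=-\varrho+O(1/A)$, so $\varrho\to0$.

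The variables $(z,\varrho,1/A)$ satisfy an autonomous analytic system in $s$, and they converge to $(z_*,0,0)$. The linearisation there is triangular, with eigenvalues $-\frac12,-\frac12,-1,-\frac13$. For the first two, note that when $1/A=0$ the variable $z$ moves by $\frac13\operatorname{grad}\log\Pi$, and that the Hessian of $\log\Pi$ at $z_*$ is $-\frac32$ times the hyperbolic metric. Thus $z-z_*$ and $\varrho$ are $O(1/A)$, and so is $e^{i\alpha}-1=i|W|/W-1$. Then $(\sqrt A)'=(6\sqrt3)^{-1/2}+O(1/A)$. After translating $t$, this gives convergence to the cone at rate $-2$. The derivative estimates follow from the equations.

After rescaling, $\nabla^T$ converges smoothly on compact sets to the Levi-Civita connection of the cone, which has holonomy $\G_2$ \cite{BS}. At a point of the cone, finitely many values of the curvature and its covariant derivatives span $\mathfrak g_2$. This is an open condition, so it also holds for $\nabla^T$ far out along the end.
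\end{proof}

\subsection{Fibred ends}

On the invariant surface $U=qz$ we have $b^2=q$. Moreover $W=qP(z)$, where $P(z)=p/q+3z^2-2z^3$, and
\begin{equation}\label{eq:slice}
z'=y(c+i\xi)\bar D,\qquad D=D_1=D_2=1-\frac{iyP'}{3P},\qquad Z=\frac{|P|}{2\sqrt q\,y^3}.
\end{equation}
We set $Z_{\mathrm{cyl}}=\infty$ when $p=0$.

\begin{lemma}\label{lem:slice}
Let $p\ge0$ and $q>0$. Consider a solution with $U=qz$, such that $\xi>0$ and $Z<Z_{\mathrm{cyl}}$ at $t_0$. Then $\xi$ stays positive if and only if $A>B$ at $t_0$ and $c^2\le1/q$. In that case, as $t\to\infty$:
\begin{enumerate}
\item[(i)] if $c^2<1/q$, then $x\to\frac12$ and $a^2\sim t/\sqrt{1/q-c^2}$;
\item[(ii)] if $c=\pm q^{-1/2}$, then $x\to\frac12\pm\frac12$ and $a\sim t/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
On this surface, $A\ge B$ if and only if $(p+q)|z|^2\ge p|z-1|^2$. In that region
\begin{equation}\label{eq:Zslice}
Z\ge R=\frac{|z||z-1|}{\sqrt q\,y^2}>q^{-1/2}.
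\end{equation}
If $p=0$, then $A>B$ always. If $p>0$, then on the circle $\{A=B\}$ we have $Z\ge Z_{\mathrm{cyl}}|z|^2/y^2\ge Z_{\mathrm{cyl}}$. So the sign of $A-B$ does not change while $\xi>0$. If $A>B$ and $c^2\le1/q$, then \eqref{eq:Zslice} shows that $\xi^2=Z^2-c^2$ never vanishes.

Conversely, suppose that $\xi$ stays positive. The end is not conical, since $b$ is constant, so $Z_\infty>0$ by Lemma \ref{lem:cone}. Apply Proposition \ref{prop:forward}. Case (a) is excluded because $Z_\infty<Z_{\mathrm{cyl}}$. Since $u_1=0$, case (b) holds with the indices in their given order. Hence $A>B$ and $c^2\le Z_\infty^2=1/q$.

It remains to find the asymptotics. By \eqref{eq:Zslice}, $y\to\infty$ and $x/y\to0$. Put $X=x-\frac12$ and $\epsilon=(1+|X|)/y$. If $z_k$ are the roots of $P$, then $D=\frac13\sum(x-z_k)/(z-z_k)$. Also $\sum(x-z_k)=3X$ and $\sum(x-z_k)^2=3X^2+\frac32$. Expanding \eqref{eq:slice} gives
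\begin{gather*}
qZ^2=1+\frac{3X^2+\frac32}{y^2}+O(\epsilon^4),\\
X'=-\xi X+c\,\frac{X^2+\frac12}y+y\,O(\xi\epsilon^3+\epsilon^4),\qquad y'=cX+\xi\,\frac{X^2+\frac12}y+y\,O(\epsilon^3).
\end{gather*}
In case (i), $\xi\to\xi_\infty=\sqrt{1/q-c^2}>0$, and so $X\to0$. Then $(Xy)'=-\xi Xy+\frac c2+o(1)$, so $Xy\to c/(2\xi_\infty)$ and $(y^2)'\to1/(q\xi_\infty)$. As $a^2=qy^2$, this proves (i).

In case (ii), the expansion of $Z$ determines $\xi$, and we get
\[
X'=\frac{|c|(X^2+\frac12)}y\Bigl(\pm1-\frac{\sqrt3X}{\sqrt{X^2+1/2}}+o(1)\Bigr).
\]
The factor in front is not integrable, because $y\to\infty$ and $|y'|/y\le C\epsilon$. Hence $X\to\pm\frac12$ and $y'\to|c|/2$.
\end{proof}

In case (i) the base of the fibration is a paraboloid. In case (ii) the model is the product of Euclidean $\R^4$ with a round $S^3$; when $x\to1$, this is seen after the diffeomorphism $(g,h)\mapsto(g,hg^{-1})$.

\section{Solutions with a singular orbit}

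Let $M$ be as in the main result. Since $M$ is simply connected, it has no exceptional orbits and its orbit space is not a circle. A singular isotropy group $K$ is generated by $\Delta\SU(2)$ and one $\SU(2)$ factor, because $K/\Delta\SU(2)$ must be a sphere. After a permutation, we may assume that the $\sigma$-sphere collapses at $t=0$. A neighbourhood of the singular orbit is then $\R^4\times S^3$. We fix the sign of $\vp$ so that $A>0$ for $t>0$.

The forms $t\,dt$, $t^2\sigma^i$ and $d(t^2\sigma^i)$ are smooth on $\R^4$. Comparing $\vp$ and $H$ with them gives the smoothness conditions. These are: $p=0$; the functions $a$ and $\alpha+\frac\pi2$ are odd, with $a'(0)=\frac12$; and $b,x,\gamma$ are even, with $b(0)>0$ and $x(0)=\gamma(0)=0$. Exchanging the indices $1$ and $3$ if necessary, we may assume that $q\ge0$.

\subsection{Local solutions}

We use the following standard result on singular initial value problems \cite[Theorem 4.7]{FH}. Let $F$ be smooth with $F(0,Y_0)=0$, and suppose that no positive integer is an eigenvalue of $\partial_YF(0,Y_0)$. Then $tY'=F(t,Y)$ has a unique smooth solution with $Y(0)=Y_0$.

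\begin{proposition}\label{prop:local}
For each $q\ge0$, $b(0)>0$ and $c\in\R$ there is a unique solution which extends smoothly over the singular orbit. Along it, all the $u_j$ are non-decreasing. It satisfies $u_1\equiv0$ if $b(0)^2=q$, and $u_1>0$ otherwise. It extends to a complete manifold if and only if $\xi$ stays positive. In particular, there are no compact solutions.
\end{proposition}
\begin{proof}
Write $z=itS$ and $U=itV$. Then $W=-t^2Q$, where $Q=3SV(1-itS)+itqS^3$. Near a singular orbit $\xi\sim3/t$, so $\xi=\sqrt{Z^2-c^2}$, and \eqref{eq:ode2} becomes
\[
tS'=-S+(t\xi-ict)\bar D_1\re S,\qquad tV'=-V+(t\xi-ict)\bar D_2\re V,
\]
where
\[
D_1=1-\frac{2Q_S\re S}{3Q},\qquad D_2=1-\frac{2Q_V\re V}{3Q},\qquad (t\xi)^2=\frac{|Q|^2}{4(\re S\re V)^3}-c^2t^2.
\]
The smoothness conditions require $S(0)=1/(2b(0))$ and $V(0)=b(0)/2$. The right-hand sides vanish there at $t=0$, and their linearisation has eigenvalues $0,-1,-3,-3$. So there is a unique smooth solution.

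The system is invariant under $(t,S,V)\mapsto(-t,\bar S,\bar V)$. By uniqueness, $\re S$ and $\re V$ are even, while $\im S$ and $\im V$ are odd. Together with $ie^{i\alpha}=2(t\xi+ict)(\re S\re V)^{3/2}/Q$, this gives all the smoothness conditions. If $b(0)^2=q$, we can instead solve the system restricted to $V=qS$, so $u_1\equiv0$ by uniqueness. Otherwise $u_1(0)>0$.

The functions $u_j$ are smooth up to $t=0$, so $e^{-f}A^3u_j'$ vanishes there. By Proposition \ref{prop:monotone}, $u_j'\ge0$. Moreover $u_2(0)=0$, while $u_2=|Uz|^2/(Ay)>0$ for $t>0$. Thus $e^{-f}A^3u_2'$ is eventually positive and non-decreasing. It cannot tend to zero at a second singular orbit, so $M$ is not compact. By Lemma \ref{lem:growth}, $\xi$ cannot become negative if the solution exists for all $t$. As $\xi$ is strictly decreasing, completeness is equivalent to $\xi>0$.
\end{proof}

\subsection{The threshold for completeness}

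The next lemma shows that, when $c=0$, the size of the $\eta$-spheres cannot cross the value set by the flux.

\begin{lemma}\label{lem:barrier}
Suppose that $p=c=0$ and $q>0$. At any time when $b^2=q$, $\xi>0$ and $u_1>0$, we have $u_1'<0$.
\end{lemma}
\begin{proof}
At such a time, $e=U-qz$ is real and non-zero. Consider the real cubic
\[
F(w)=W(w,qw+e)=-w\bigl(2qw^2-3(q-e)w-3e\bigr).
\]
Its roots $z_1,z_2,z_3$ are real, since $9(q-e)^2+24qe>0$. We have $F(z)=W$ and $F'(z)=W_z+qW_U$. Put $\Lambda=-e^{i\alpha}/(2a^3)=-i\xi/F(z)$. Using $A=qy$ and \eqref{eq:Wz}, the system \eqref{eq:ode} gives
\[
\overline{(U-qz)}{}'=2iqy^2\Lambda e(1-2z),\qquad \frac{A'}A+\frac{y'}y=2\xi+\tfrac23y\re\bigl(\Lambda F'(z)\bigr).
\]
Put $X_k=(x-z_k)/y$, $X=(x-\frac12)/y$ and $N=\prod(X_k+i)$, so that $F(z)=-2qy^3N$. Then
\[
\frac{u_1'}{u_1}=-\frac23\xi\,\Phi,\qquad \Phi=\sum_k\frac{X_k^2}{X_k^2+1}-6\re\frac{X+i}N.
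\]
Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $X_k$. Then $N=e_3-e_1+i(e_2-1)$, and
\[
|N|^2\Phi=3e_3^2+2e_2^2-4e_1e_3+e_1^2-8e_2+6-6X(e_3-e_1).
\]
Since $F'(\frac12)=\frac32q>0$, we have $3X^2-2e_1X+e_2<0$. Add three times this quantity to the right-hand side, and use Newton's inequalities $e_2^2\ge3e_1e_3$ and $e_1^2\ge3e_2$. This gives
\[
|N|^2\Phi>(3X-e_3)^2+2e_3^2+2e_2^2-4e_1e_3+e_1^2-5e_2+6\ge\tfrac23e_2^2-2e_2+6>0.\qedhere
\]
\end{proof}

We can now decide which local solutions are complete.

\begin{theorem}\label{thm:singular}
Consider the solutions of Proposition \ref{prop:local}. If $q=0$, the complete ones are the torsion-free Bryant--Salamon structures. If $q>0$, put $\beta=b(0)^2/q$. The solution is then complete if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $c=0$ and $\beta>1$, in which case it is AC and $\nabla^T$ has holonomy $\G_2$;
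\item[(ii)] $\beta=1$ and $c^2\le1/q$, in which case it has a fibred end as in Lemma \ref{lem:slice}.
\end{enumerate}
\end{theorem}
\begin{proof}
The case $\beta=1$ is Lemma \ref{lem:slice} with $p=0$. In all other cases, no $u_j$ vanishes for $t>0$. By Proposition \ref{prop:forward}, a complete solution then has $c=0$ and $Z\to0$, so it is AC by Lemma \ref{lem:cone}. If $q=0$, the Bryant--Salamon structures \cite{BS} realise every value of $b(0)$ with $c=0$, and we conclude by uniqueness.

Now let $q>0$, $c=0$ and $\beta\ne1$. Since $u_1>0$ and $u_1'\ge0$, Lemma \ref{lem:barrier} shows that $b^2-q$ keeps its sign while $\xi>0$. If $\beta<1$, then $b$ stays bounded. The solution cannot be AC, so it is incomplete. If $\beta>1$, then $A>qy>q(y_1-y_3)=B$. Hence $\xi=Z\ge R>0$ throughout, and the solution is complete.
\end{proof}

\begin{remark}
Rescaling so that $b(0)=1$, the limit $\beta\to\infty$ in (i) is the limit $q\to0$. So family (i) runs from the Bryant--Salamon structure to the solution $\beta=1$, $c=0$ of \cite{CV,MN}. Family (ii) passes through the latter. At $c=-q^{-1/2}$ it is the product $\R^4\times S^3$, with $x\equiv0$ and $a=t/2$.
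\end{remark}

\section{Solutions with a cylindrical end}

It remains to consider solutions of \eqref{eq:ode} defined for all $t\in\R$.

\begin{proposition}\label{prop:backward}
Consider a non-stationary solution defined on $\R$. After applying symmetries, we have $p,q>0$ and $\xi>0$ everywhere, and $(z,U)\to P_*$ as $t\to-\infty$.
\end{proposition}
\begin{proof}
Reversing time if necessary, we may assume that $\xi>0$ for $t\ll0$. Lemma \ref{lem:growth}, applied in reversed time, gives $u_j'\ge0$ everywhere. In particular the $u_j$ are bounded as $t\to-\infty$.

If $|D_1|^2+|D_2|^2\ge\delta>0$ for $t\ll0$, then $\xi'\le-\frac32\delta\xi^2$, and $\xi$ blows up in finite backward time. So Lemma \ref{lem:critical} applies along some sequence $t_n\to-\infty$. Case (b) is excluded by the boundedness of the $u_j$. Hence $p,q>0$ after a permutation, and $u_1,u_2\to0$ as $t\to-\infty$ by monotonicity. This means that the hyperbolic distances from $U$ to $qz$ and to $-p/z$ tend to zero, and therefore $(z,U)\to P_*$.

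If $\xi$ were negative somewhere, Lemma \ref{lem:growth} would also give $u_j'\le0$. Then $u_1=u_2\equiv0$, and the solution would be stationary.
\end{proof}

We therefore fix $p,q>0$ and $c$ with $c^2<Z_{\mathrm{cyl}}^2$. We regard \eqref{eq:ode2}, with $\xi=\sqrt{Z^2-c^2}$, as an autonomous system near $P_*$.

\begin{lemma}\label{lem:saddle}
The point $P_*$ is hyperbolic. Its unstable manifold is $2$-dimensional, and meets each surface $\{u_j=0\}$, $j=1,2$, in a curve through $P_*$. Of the two branches of this curve, exactly one is complete if $c^2\le1/\ell_j$, and neither is complete otherwise. Along every trajectory in the unstable manifold the $u_j$ are non-decreasing, and the trajectory is complete if and only if $\xi$ stays positive.
\end{lemma}
\begin{proof}
The invariant surfaces $U=qz$ and $U=-p/z$ meet transversally at $P_*$. By symmetry it suffices to study the first. At $z_0=i\sqrt{p/q}$ we have $P'/P=-3i/y$, and \eqref{eq:slice} gives
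\[
y\,\partial_{\bar z}D=-\frac i2,\qquad y\,\partial_zD=\frac y{1-iy}-\frac{3i}2,\qquad |y\,\partial_zD|^2=\frac{y^2+9}{4(y^2+1)}>\frac14.
\]
So the linearisation of \eqref{eq:slice} has negative determinant, and $z_0$ is a saddle. This proves the claims about the unstable manifold.

Along a trajectory in it, $e^{-f}A^3u_j'\to0$ as $t\to-\infty$. Thus $u_j'\ge0$ by Proposition \ref{prop:monotone}. Since $u_1+u_2$ is not constant, Lemma \ref{lem:growth} shows that completeness is equivalent to $\xi>0$.

On the unstable curve in $\{U=qz\}$, equation \eqref{eq:xi} and the exponential convergence to $z_0$ give $Z\le Z_{\mathrm{cyl}}-\delta|z-z_0|^2$ near $z_0$, for some $\delta>0$. On the other hand, $z_0$ is a critical point of $Z$ lying on the circle $\{A=B\}$, and $Z\ge Z_{\mathrm{cyl}}$ on this circle by the proof of Lemma \ref{lem:slice}. So the unstable curve crosses the circle transversally, and exactly one branch enters $\{A>B\}$. We conclude by Lemma \ref{lem:slice}.
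\end{proof}

The non-stationary trajectories in the unstable manifold form a circle. The four branches of Lemma \ref{lem:saddle} divide it into four open arcs. The following theorem describes these arcs and completes the proof of the main result.

\begin{theorem}\label{thm:cylinder}
Let $p,q>0$. Up to translation in $t$, the complete non-stationary solutions with $\xi>0$ which converge to $P_*$ as $t\to-\infty$ are the following.
\begin{enumerate}
\item[(i)] For $j=1,2$ and each $c$ with $c^2\le1/\ell_j$, one solution with $u_j\equiv0$. Its forward end is fibred of size $\ell_j$.
\item[(ii)] For $c=0$, the open arc of trajectories joining the two solutions in (i). These are AC, and $\nabla^T$ has holonomy $\G_2$.
\end{enumerate}
Up to symmetries, there are no other complete non-stationary solutions on $\R\times S^3\times S^3$.
\end{theorem}
\begin{proof}
Part (i) is Lemma \ref{lem:saddle}, and the last assertion is Proposition \ref{prop:backward}. On the four open arcs no $u_j$ vanishes. By Proposition \ref{prop:forward}, such a trajectory can be complete only if $c=0$ and $Z\to0$.

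Let $c=0$. Call a trajectory \emph{bad} if $\xi$ becomes negative, and \emph{good} if it enters the region $\{0<\xi<Z_*,\ A>B\}$. Both conditions are open, in the initial data and in $(p,q)$. By Lemma \ref{lem:cone}, each trajectory in the four open arcs is either good or bad, and not both. The good ones are complete and AC. Hence each arc is entirely good or entirely bad.

Three of the arcs have an incomplete, hence bad, branch as an endpoint. These three arcs are bad. The remaining arc joins the two complete branches, and it varies continuously with $(p,q)$. By connectedness, it is either good for all $p,q>0$ or bad for all $p,q>0$.

Fino and Fowdar \cite[\S7.2.1]{FF2} construct a complete $\SU(2)^3$-invariant strong $\G_2T$-structure on $\R\times S^3\times S^3$ with $\tau_0=0$, one cylindrical end and one AC end. By Proposition \ref{prop:backward} it is one of our trajectories, and it is good. So the remaining arc is good for all $p,q>0$.
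\end{proof}

Table \ref{tab} lists the solutions other than the Bryant--Salamon structures and the product cylinders.

\begin{table}[htbp]
\centering
\begin{tabular}{@{}lllll@{}}
\toprule
Manifold & Flux & Scalar torsion & Further parameter & Ends\\
\midrule
$\R^4\times S^3$ & $p=0<q$ & $c=0$ & $\beta>1$ & conical\\
$\R^4\times S^3$ & $p=0<q$ & $c^2\le1/q$ & none ($\beta=1$) & fibred\\
$\R\times S^3\times S^3$ & $p,q>0$ & $c=0$ & an open interval & cylindrical, conical\\
$\R\times S^3\times S^3$ & $p,q>0$ & $c^2\le1/\ell_j$ & $j=1,2$ & cylindrical, fibred\\
\bottomrule
\end{tabular}
\caption{The complete $\SU(2)^3$-invariant strong $\G_2T$-structures.}
\label{tab}
\end{table}

\end{document}
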